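\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\nin}{n_{\rm in}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\bias}{bias}

\title{Almost Sure Suppression of Blow-up in Two-dimensional\\ Keller--Segel--Stokes Systems by Random Shaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Keller--Segel equation on the two-dimensional torus, coupled by buoyancy to a Stokes fluid whose container is shaken by white noise. The result is an incompressible Stratonovich transport noise driven by one Brownian motion. We prove that, above a threshold for the noise strength that depends only on the total mass, blow-up is suppressed with probability one. The exceptional null set does not depend on the initial datum, however concentrated, and the density obeys bounds that are independent of the datum. If the driving path is a fractional Brownian motion with Hurst index below $1/2$, then arbitrarily weak shaking makes all solutions of all masses global. These results contrast with the stochastic Couette flow, for which blow-up has positive probability at every strength.

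The mechanism is that a dense cluster moves through the fluid faster than the dilute cloud around it. We express this by an interaction inequality of Morawetz type, which yields an almost monotone quantity. Averaging over time blocks then shows that the logarithm of the maximal density is dominated by a random walk with negative drift.
\end{abstract}

\section{Introduction}
This paper is concerned with a chemotactic population suspended in a viscous fluid whose container is shaken at random:
\begin{align}\label{eq:main}
\left\{
\begin{array}{ll}
dn+u\cdot\nabla n\circ dw_t=\Delta n\,dt-\nabla\cdot(n\nabla c)\,dt,&x\in\Omega,\ t>0,\\
-\Delta c=n-\bar n,&x\in\Omega,\ t>0,\\
-\Delta u+\nabla\Pi=(n-\bar n)e_2,\quad\nabla\cdot u=0,&x\in\Omega,\ t>0,\\
n(x,0)=\nin(x),&x\in\Omega.
\end{array}
\right.
\end{align}
The domain is $\Omega=(\R/2\pi\mathbb Z)^2$. The unknowns are the cell density $n$, with spatial mean $\bar n$, the chemical signal $c$, and the Stokes flow $u$ that the cells generate under unit gravity in the direction $e_2=(0,1)$. Both $c$ and $u$ have mean zero. The real-valued path $w$ is the time integral of the gravity. The main case is
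\begin{equation}\label{eq:path}
w_t=gt+\sqrt A\,W_t,
\end{equation}
where $g\in\R$ is the mean gravity, $A>0$ is the strength of the shaking, and $W$ is a standard Brownian motion. Throughout, initial data satisfy
\begin{equation}\label{eq:data}
\nin\in C^\infty(\Omega),\qquad \nin\ge0,\qquad \nin\not\equiv0 .
\end{equation}

For $w=0$, system \eqref{eq:main} is the Patlak--Keller--Segel model \cite{Patlak,KS}. Its critical mass in two dimensions is $8\pi$, and sufficiently concentrated data of larger mass blow up in finite time; see \cite{BDP,Nagai}, and \cite[Theorem 8.1]{KX} for blow-up on the torus.

A prescribed flow can prevent blow-up if it is a strong mixing flow \cite{KX} or a strong shear \cite{BH}. Prescribed random flows have a similar effect with high probability. Flandoli, Galeati and Luo \cite{FGL} showed that transport noise delays blow-up, and Agresti \cite{Agresti} obtained global regularity with high probability for the three-dimensional Navier--Stokes equations. Our starting point is the work of Kong and Tawri \cite{KT} on the stochastic Couette flow of strength $A$ on $\mathbb T\times\R$. They proved that the solution issued from a given datum is global with probability at least $1-Ce^{-cA^\beta}$. They also constructed a datum of mass $16\pi$ that blows up with positive probability for every $A\ge1$; see \cite{MT} for other blow-up results under conservative noise. Almost sure global existence is known for superlinear multiplicative It\^o noise \cite{CZZ,CZ}. Such noise creates and destroys cells, and in \cite{CZ} it drives the population to extinction.

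When the cells drive the flow by buoyancy, the outcome depends on the fluid law. For Darcy's law, Hu, Kiselev and Yao \cite{HKY} proved that any nonzero gravity makes all solutions in a channel global, and Kiselev and Sarsam \cite{KSa} treated general planar domains. The Stokes law is two derivatives smoother, and a constant gravity is then a lower-order effect at the scale of a collapsing cluster. For viscous fluids, global existence is known for small data \cite{Lorz}, for mass at most $8\pi$ \cite{WWZ}, and for gravity that is large in terms of the initial datum \cite{HK,Hu}.

System \eqref{eq:main} arises as follows. In the frame of a container that is accelerated along $e_2$, the cells feel an effective gravity $\dot w_t\,e_2$. If the inertia of the fluid is neglected, its velocity is $\dot w_t\,u$, and
\begin{equation}\label{eq:smooth}
\partial_tn+\dot w_t\,u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c).
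\end{equation}
If the acceleration is random with a short correlation time, then $w$ is close to \eqref{eq:path}, and the Wong--Zakai principle \cite{WZ} leads to \eqref{eq:main}. We will justify this passage to the limit.

The works above leave a basic question open: \emph{can a random incompressible flow exclude chemotactic blow-up with probability one, no matter how concentrated the initial datum is?} We show that the flow in \eqref{eq:main} does so.

The role of white noise can be seen from scaling. Let $\Omega_L=(\R/L\mathbb Z)^2$. If $n$ solves \eqref{eq:main}, then for $\ell>0$ and $t_0\ge0$ the pair
\begin{equation}\label{eq:scaling}
n^\ell(x,t)=\ell^{-1}n\big(x/\sqrt\ell,\ t_0+t/\ell\big),\qquad
w^\ell_t=\sqrt\ell\,\big(w_{t_0+t/\ell}-w_{t_0}\big)
\end{equation}
solves the same system on $\Omega_{2\pi\sqrt\ell}$, with the same mass. As $\ell\to\infty$ the mean gravity $g/\sqrt\ell$ disappears, while the law of $\sqrt A\,W$ is unchanged.

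\subsection{Main results}
For a smooth path $w$, equation \eqref{eq:smooth} has a unique maximal smooth solution, which continues as long as it is bounded. This follows from the usual fixed-point argument, as in \cite[Theorem 3.1]{HKY}. We call it the \emph{classical solution}. It conserves mass and is positive for $t>0$. For other paths we use the pathwise notion of Sussmann \cite{Sussmann} and Lions--Souganidis \cite{LS}.

\begin{definition}[Pathwise solution]\label{def:sol}
Let $w$ be continuous. A function $n\in C([0,T];L^2(\Omega))$ is the solution of \eqref{eq:main} on $[0,T]$ if the following holds for every sequence of smooth paths $w^k\to w$ in $C([0,T])$. For all large $k$, the classical solutions $n^k$ driven by $w^k$ with datum $\nin$ exist on $[0,T]$ and are uniformly bounded, and $n^k\to n$ in $C([0,T];L^2(\Omega))$. The supremum of the times $T$ for which the solution exists is denoted by $\tau_*$.
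\end{definition}

Such a solution is unique by definition. The first result says that it exists and solves the stochastic equation.

\begin{theorem}[Local existence]\label{thm:local}
Let $w$ be continuous and let $\nin$ satisfy \eqref{eq:data}. Then $\tau_*\ge\|\nin\|_{L^\infty}^{-1}$. The solution is nonnegative, conserves mass, and belongs to $L^\infty(0,T;H^1\cap L^\infty)$ for every $T<\tau_*$. If $\tau_*<\infty$, then $\limsup_{t\uparrow\tau_*}\|n(t)\|_{L^2}=\infty$.

If $w$ is given by \eqref{eq:path}, then $\tau_*$ is a stopping time, $n$ is adapted, and for every $\varphi\in C^\infty(\Omega)$, almost surely,
\begin{equation}\label{eq:strat}
\langle n(t),\varphi\rangle=\langle \nin,\varphi\rangle+\int_0^t\langle n,\Delta\varphi+\nabla c\cdot\nabla\varphi\rangle\,ds+\int_0^t\langle n,u\cdot\nabla\varphi\rangle\circ dw_s,\qquad t<\tau_*.
\end{equation}
\end{theorem}

Our main result is the following.

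\begin{theorem}[White-noise shaking]\label{thm:brown}
For every $M\ge1$ there is $A_0=A_0(M)$ with the following property. Let $w$ be given by \eqref{eq:path}, with $g\in\R$ and $A\ge A_0$. Then, almost surely,
\[
\tau_*=\infty\quad\text{for every $\nin$ satisfying \eqref{eq:data} with }\int_\Omega\nin\le M .
\]
Moreover, there is $C=C(M,g)$ such that for all $t>0$ and $z\ge C$, outside an event of probability at most $z^{-A/C}$, all these solutions satisfy
\begin{equation}\label{eq:tail}
\sup_{t\le s\le t+(t\wedge1)}\|n(s)\|_{L^\infty}\le\frac z{t\wedge1}.
\end{equation}
\end{theorem}

Thus the noise raises the critical mass itself, from $8\pi$ to a value that tends to infinity with $A$. For a path rougher than Brownian motion there is no critical mass and no threshold.

\begin{theorem}[Arbitrarily weak rough shaking]\label{thm:frac}
Let $w_t=gt+\sqrt A\,W^H_t$, where $g\in\R$, $A>0$, and $W^H$ is a fractional Brownian motion with Hurst index $H\in(0,\frac12)$. Then, almost surely, $\tau_*=\infty$ for every $\nin$ satisfying \eqref{eq:data}. For each $M\ge1$ there are a constant $C_M$ and an almost surely finite random variable $Z_M$ such that all solutions of mass at most $M$ satisfy
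\begin{equation}\label{eq:fracbound}
\|n(t)\|_{L^\infty}\le \frac{C_M}{t}+Z_M\big(\log(2+t)\big)^{\frac{2H}{1-2H}},\qquad t>0.
\end{equation}
\end{theorem}

To our knowledge, these are the first results in which an incompressible transport noise prevents Keller--Segel blow-up almost surely. Appendix \ref{app} gives a companion result for deterministic vibrations. We do not know whether Theorem \ref{thm:brown} holds for every $A>0$. The restriction to two dimensions is necessary: on $\mathbb T^3$, a density that is independent of the direction of shaking is not moved by its own Stokes flow, and it can blow up.

The mechanism differs from the enhanced dissipation used in \cite{KT}. The planar Stokes kernel is logarithmic. A cluster of radius $r$ therefore moves relative to the fluid at distance $R\gg r$ with a speed of order $\log(R/r)$, and it leaves behind the dilute cloud that diffusion creates around it. We show that, when the path is rough enough at the relevant scale, each doubling of $\|n\|_{L^2}^2$ costs a fixed amount of mass, which is lost to lower densities. Only a bounded number of consecutive doublings can then occur.

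We borrow several ideas. Paying for each doubling of the $L^2$ norm out of a bounded budget is the strategy of \cite{HKY}, where the budget is the potential energy. Our budget is based on $\int\log(1+n)$, a functional used for chemotaxis systems by Winkler \cite{Winkler}. The two-point functional of Section \ref{sec:global} is in the spirit of interaction Morawetz estimates \cite{CKSTT}. Conjugating an equation by the flow of its noise is due to Doss \cite{Doss} and Sussmann \cite{Sussmann}, and our roughness condition is related to the averaging along irregular curves of Catellier and Gubinelli \cite{CG}.

\medskip
\noindent{\bf Organization of the paper:} Section \ref{sec:prelim} contains the basic inequalities and the estimates for the Stokes-transport flow. Theorem \ref{thm:local} is proved in Section \ref{sec:local}. Section \ref{sec:global} treats global existence. We prove an averaging lemma in Section \ref{sec:avg}, derive the almost monotone quantity in Section \ref{sec:mor}, and combine the two by a bootstrap argument in Section \ref{sec:boot}. Theorems \ref{thm:brown} and \ref{thm:frac} follow in Section \ref{sec:prob}.

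\section{Preliminary results}\label{sec:prelim}
In view of \eqref{eq:scaling}, we work on $\Omega_L$ with $L\ge1$. The constants $C$ may change from line to line, and \emph{they never depend on $L$}. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega_L)$. On $\Omega_L$, the symbol $|z|$ is the distance from $z$ to $0$, and balls refer to this distance. In integrals over $\R^2$, functions on $\Omega_L$ are extended periodically and $|z|$ is the Euclidean norm.

\begin{lemma}[Poisson and Stokes estimates]\label{lem:kernel}
We have $\nabla c=E*n$ and $u=G*n$, where $\nabla\cdot G=0$ and
\begin{equation}\label{eq:kernel}
\Big|G(z)-\frac1{4\pi}\log\frac L{|z|}\,e_2\Big|\le C,\qquad
|\nabla^jE(z)|+|\nabla^{j+1}G(z)|\le \frac C{|z|^{1+j}},\quad j=0,1.
\end{equation}
Consequently,
\begin{equation}\label{eq:lip}
\|\nabla c\|_\infty+\|\nabla u\|_\infty\le C\|n\|_1^{1/2}\|n\|_\infty^{1/2},\qquad
\|\nabla G*f\|_4\le C\|f\|_{4/3}.
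\end{equation}
\end{lemma}
\begin{proof}
Let $L=1$. The kernels are smooth away from $0$. Near $0$ they differ by smooth functions from the planar kernels
\[
-\frac{z}{2\pi|z|^2}\qquad\text{and}\qquad\frac1{4\pi}\Big(-\log|z|\,e_2+\frac{z_2\,z}{|z|^2}\Big).
\]
This gives \eqref{eq:kernel} for $L=1$. On $\Omega_L$ the kernels are $L^{-1}E(z/L)$ and $G(z/L)$, so \eqref{eq:kernel} holds for all $L$. The first bound in \eqref{eq:lip} follows by splitting the convolution at $|z|^2=\|n\|_1/\|n\|_\infty$. The second is the Hardy--Littlewood--Sobolev inequality.
\end{proof}

Let $p_a(z)=(4\pi a)^{-1}e^{-|z|^2/4a}$ be the heat kernel on $\R^2$.

\begin{lemma}\label{lem:interp}
For $f\in H^1(\Omega_L)$, $0<r\le L$, $0<a\le2L^2$ and $x\in\R^2$,
\begin{gather}
\|f\|_2^2\le C\|f\|_1\|\nabla f\|_2+L^{-2}\|f\|_1^2,\qquad
\|f\|_4^2\le C\|f\|_2\big(\|\nabla f\|_2+L^{-1}\|f\|_2\big),\label{eq:nash}\\
\|f\|_3^3\le C_0\sup_{y}\|f\|_{L^1(B(y,r))}\big(\|\nabla f\|_2^2+r^{-2}\|f\|_2^2\big),\label{eq:localGN}\\
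\|p_a*f\|_\infty\le Ca^{-1}\|f\|_1,\qquad
\int_{\R^2}p_a(x-z)\,|f(z)-p_a*f(x)|^2\,dz\le C\|\nabla f\|_2^2.\label{eq:gauss}
\end{gather}
\end{lemma}
\begin{proof}
The bounds \eqref{eq:nash} are the Nash and Ladyzhenskaya inequalities on $\Omega_1$, rescaled. For \eqref{eq:localGN}, tile $\Omega_L$ by squares of side between $r/2$ and $r$. On each square use the rescaled form of the inequality $\|f\|_{L^3}^3\le C\|f\|_{L^1}\|f\|_{H^1}^2$ for the unit square, and sum. The periodization of $p_a$ is at most $C/a$, which is the first bound in \eqref{eq:gauss}. By the Gaussian Poincar\'e inequality, the last integral is at most $2a\,p_a*|\nabla f|^2(x)\le C\|\nabla f\|_2^2$.
\end{proof}

For a classical solution we set
\[
Y(t)=\|n(t)\|_2^2 .
\]
Since $u$ is divergence free, every smooth function $\phi$ on $(0,\infty)$ satisfies, for $t>0$,
\begin{equation}\label{eq:casimir}
\frac d{dt}\int\phi(n)=-\int\phi''(n)|\nabla n|^2+\int\big(n\phi'(n)-\phi(n)\big)(n-\bar n).
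\end{equation}
The next bounds are well known; compare \cite[Proposition 9.1]{KX}. They do not involve $w$.

\begin{lemma}\label{lem:moser}
There is an absolute constant $C_1\ge1$ such that the following hold for classical solutions and $\lambda\ge1$.
\begin{itemize}
\item[(i)] $\|n(t)\|_\infty\le\big(\|n(s)\|_\infty^{-1}-(t-s)\big)^{-1}$ for $0\le t-s<\|n(s)\|_\infty^{-1}$.
\item[(ii)] If $Y\le\lambda$ on $[t-1/\lambda,t]$, then $\|n(t)\|_\infty\le C_1\lambda$.
\item[(iii)] If $\|n(0)\|_\infty\le\lambda/2$ and $Y\le\lambda$ on $[0,t]$, then $\|n\|_\infty\le C_1\lambda$ on $[0,t]$.
\end{itemize}
\end{lemma}
\begin{proof}
At a spatial maximum, $\partial_tn\le n^2$. This gives (i). In (ii) we may take $\lambda=1$ by \eqref{eq:scaling}. For $p\ge2$ and $f=n^{p/2}$, \eqref{eq:casimir} and \eqref{eq:nash} give
\[
\frac d{dt}\|f\|_2^2+2\|\nabla f\|_2^2\le p\|n\|_2\|f\|_4^2\le\|\nabla f\|_2^2+Cp^2\|f\|_2^2 .
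\]
Moser's iteration yields $\|n(t)\|_\infty\le C\|n\|_{L^2(\Omega_L\times[t-1,t])}\le C$. Part (iii) follows from (i) up to time $1/\lambda$, and from (ii) afterwards.
\end{proof}

\subsection{A-priori estimates for the Stokes-transport flow}
Let $\Phi_\sigma$, $\sigma\in\R$, be the solution map of the Stokes-transport equation
\begin{equation}\label{eq:ST}
\partial_\sigma\rho+(G*\rho)\cdot\nabla\rho=0 .
\end{equation}
This equation is studied, for example, in \cite{Leblond,Grayer,MS}. We use it only for smooth data. It preserves all $L^p$ norms, so by \eqref{eq:lip} the velocity is Lipschitz uniformly in $\sigma$. Hence smooth solutions are global, depend smoothly on parameters, and form a group.

The next lemma says that conjugation by $\Phi$ removes $\dot w$ from \eqref{eq:smooth}.

\begin{lemma}\label{lem:conj}
Let $n$ be a classical solution with mass at most $M$ and $\|n\|_\infty\le K$. For fixed $t$, put $\rho=\Phi_\sigma n(t)$ and $v=G*\rho$, and let $\xi=\xi_\sigma(t)$ solve
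\begin{equation}\label{eq:xi}
\partial_\sigma\xi+v\cdot\nabla\xi-\xi\cdot\nabla v+\rho\,G*(\nabla\cdot\xi)=0,\qquad \xi_0=\nabla n-n\nabla c .
\end{equation}
Then, for every $a\in\R$,
\begin{equation}\label{eq:conj}
\partial_t\big[\Phi_{a-w_t}n(t)\big]=\nabla\cdot\xi_{a-w_t}(t).
\end{equation}
Moreover, with $C=C(M,K)$,
\begin{equation}\label{eq:xibound}
\|\nabla\Phi_\sigma n\|_2\le e^{C|\sigma|}\|\nabla n\|_2,\qquad
\|\xi_\sigma\|_{4/3}+\|\xi_\sigma\|_2\le e^{C|\sigma|}\big(\|\xi_0\|_{4/3}+\|\xi_0\|_2\big).
\end{equation}
\end{lemma}
\begin{proof}
By the group property, $\partial_\sigma\Phi_\sigma n=D\Phi_\sigma(n)[-u\cdot\nabla n]$. The left side of \eqref{eq:conj} is therefore
\[
D\Phi_{a-w_t}(n)\big[\partial_tn+\dot w_t\,u\cdot\nabla n\big]=D\Phi_{a-w_t}(n)[\nabla\cdot\xi_0].
\]
Taking the divergence of \eqref{eq:xi}, we see that $f=\nabla\cdot\xi$ solves $\partial_\sigma f+v\cdot\nabla f+(G*f)\cdot\nabla\rho=0$. This is the linearization of \eqref{eq:ST}, so \eqref{eq:conj} holds. By \eqref{eq:lip}, we have $\|\nabla v\|_\infty\le C$ and
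\[
\|\rho\,G*(\nabla\cdot\xi)\|_{4/3}+\|\rho\,G*(\nabla\cdot\xi)\|_2\le C\big(\|\rho\|_2+\|\rho\|_4\big)\|\xi\|_{4/3}.
\]
Gr\"onwall's inequality gives \eqref{eq:xibound}.
\end{proof}

Along \eqref{eq:ST}, the material derivative of $v=G*\rho$ is
\begin{equation}\label{eq:material}
\dot v(x)=\int_{\Omega_L}\nabla G(x-z)\big(v(x)-v(z)\big)\rho(z)\,dz,\qquad\text{and}\qquad\|\dot v\|_\infty\le C\|\rho\|_1\|\nabla v\|_\infty .
\end{equation}

\section{Local-in-time existence}\label{sec:local}
In this section $L=2\pi$. We show that bounded classical solutions depend continuously on the path in the uniform norm, and deduce Theorem \ref{thm:local}.

\subsection{Convergence of the approximation systems}
For a smooth $\rho$, let $X_r=X_r[\rho]$ be the particle map of \eqref{eq:ST}:
\[
\partial_rX_r(x)=\int_\Omega G\big(X_r(x)-X_r(z)\big)\rho(z)\,dz,\qquad X_0={\rm id}.
\]
It preserves area, and $(\Phi_r\rho)\circ X_r=\rho$. We regard $X_r$ as the identity plus a periodic map. Define
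\begin{gather*}
\mathsf a_r=(DX_r)^{-1}(DX_r)^{-\mathsf T},\qquad
q_r(x)=DX_r(x)^{-1}\int_\Omega E\big(X_r(x)-X_r(z)\big)\rho(z)\,dz,\\
\mathcal K_r\zeta(x)=DX_r(x)^{-1}\int_\Omega\nabla G\big(X_r(x)-X_r(z)\big)DX_r(z)\zeta(z)\,dz .
\end{gather*}
Let $U_\sigma$ be the linear operator that sends $\zeta_\sigma$ to $\zeta_0$ for solutions of
\begin{equation}\label{eq:zeta}
\partial_r\zeta_r=-\rho\,\mathcal K_r\zeta_r .
\end{equation}

\begin{lemma}\label{lem:lagr}
Let $0\le\rho,\rho'\le K$ be smooth, let $|\sigma|,|\sigma'|\le1$, and put $d=\|\rho-\rho'\|_4+|\sigma-\sigma'|$. Primed objects refer to $\rho'$. Then, with $C=C(K)$,
\begin{gather*}
\|DX_\sigma-I\|_\infty+\|U_\sigma-I\|_{L^2\to L^2}\le C|\sigma|,\qquad
\|\nabla\mathsf a_\sigma\|_4+\|q_\sigma\|_\infty+\|\mathcal K_\sigma\|_{L^2\to L^4}\le C,\\
\|X_\sigma-X'_{\sigma'}\|_{C^1}+\|\mathsf a_\sigma-\mathsf a'_{\sigma'}\|_\infty+\|q_\sigma-q'_{\sigma'}\|_\infty+\|U_\sigma-U'_{\sigma'}\|_{L^2\to L^2}\le Cd .
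\end{gather*}
\end{lemma}
\begin{proof}
The velocity is bounded in $W^{2,4}\subset W^{1,\infty}$ by the Calder\'on--Zygmund inequality. This gives the bounds on $DX_\sigma$ and $\nabla\mathsf a_\sigma$, and shows that $X_\sigma$ is uniformly bi-Lipschitz. By \eqref{eq:kernel}, the kernels defining $q_\sigma$ and $\mathcal K_\sigma$ are at most $C|x-z|^{-1}$. Such kernels map $L^4$ to $L^\infty$ and $L^2$ to $L^4$. This proves the first line.

Let $X,X'$ be two of these bi-Lipschitz maps. The points $X(x)-X(z)$ and $X'(x)-X'(z)$ lie at distance at least $|x-z|/C$ from $0$, and within $\|X-X'\|_{C^1}|x-z|$ of each other. Hence, for $\mathcal G\in\{G,\nabla G,E\}$,
\begin{equation}\label{eq:kerdiff}
\big|\mathcal G(X(x)-X(z))-\mathcal G(X'(x)-X'(z))\big|\le C\|X-X'\|_{C^1}|x-z|^{-1}.
\end{equation}
The equations for $X_r$ and $DX_r$ then give
\[
\|\partial_r(X_r-X_r')\|_{C^1}\le C\|X_r-X_r'\|_{C^1}+C\|\rho-\rho'\|_4 .
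\]
Gr\"onwall's inequality bounds the differences of $X$ and $\mathsf a$. Using \eqref{eq:kerdiff} again, we bound the difference of $q$ and obtain $\|\rho\mathcal K_r-\rho'\mathcal K_r'\|_{L^2\to L^2}\le Cd$. The bound for $U$ follows from \eqref{eq:zeta}.
\end{proof}

\begin{proposition}\label{prop:cauchy}
Let the smooth paths $w^k$ converge uniformly on $[0,T]$. Suppose that the classical solutions $n^k$ with datum $\nin$ exist on $[0,T]$ and satisfy $\|n^k\|_\infty\le K$. Then $(n^k)$ is bounded in $L^\infty(0,T;H^1)$ and is a Cauchy sequence in $C([0,T];L^2)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:lagr}, there is $\delta_0\in(0,1]$ such that $\mathsf a_\sigma$ and $U_\sigma\mathsf a_\sigma$ are within $\frac12$ of the identity, as operators on $L^2$, when $|\sigma|\le\delta_0$. By equicontinuity we can split $[0,T]$ into finitely many intervals on which every $w^k$ oscillates by at most $\delta_0$. By induction it suffices to treat one such interval $[t_0,t_1]$, assuming that $n^k(t_0)$ is bounded in $H^1$ and Cauchy in $L^2$.

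\medskip\noindent\textbf{Step 1: The transformed equation.}
We drop the index $k$ and set $\sigma=w_t-w_{t_0}$ and $\rho(t)=\Phi_{-\sigma}n(t)$. With $X_r=X_r[\rho(t)]$, equation \eqref{eq:xi} says that $\zeta_r=(DX_r)^{-1}\,\xi_{r-\sigma}\circ X_r$ solves \eqref{eq:zeta}. We have $\zeta_\sigma=\mathsf a_\sigma\nabla\rho-\rho q_\sigma$ and $\zeta_0=\xi_{-\sigma}$. Thus \eqref{eq:conj} becomes
\begin{equation}\label{eq:rho}
\partial_t\rho=\nabla\cdot\big[U_\sigma(\mathsf a_\sigma\nabla\rho-\rho q_\sigma)\big].
\end{equation}

\medskip\noindent\textbf{Step 2: $H^1$ bound.}
We have $\zeta_0=\zeta_\sigma+\rho b$, where $b=\int_0^\sigma\mathcal K_r\zeta_r\,dr$ satisfies $\|b\|_4\le C(1+\|\nabla\rho\|_2)$. Pulling back by an area-preserving map commutes with the divergence. Hence $\nabla\cdot b=0$ and $\nabla\cdot q_\sigma=\bar\rho-\rho$, so that
\[
\partial_t\rho=\nabla\cdot(\mathsf a_\sigma\nabla\rho)+(b-q_\sigma)\cdot\nabla\rho+\rho(\rho-\bar\rho).
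\]
We test with $-\Delta\rho$ and use $\|\nabla\rho\|_4^2\le C\|\rho\|_\infty\|\nabla^2\rho\|_2$. This gives
\[
\frac d{dt}\|\nabla\rho\|_2^2+\|\nabla^2\rho\|_2^2\le C(1+\|\nabla\rho\|_2)\|\nabla^2\rho\|_2^{3/2}+C\|\nabla^2\rho\|_2 ,
\]
and so $\frac d{dt}\|\nabla\rho\|_2^2\le C(1+\|\nabla\rho\|_2^2)^2$. The norms $\|\nabla\rho\|_2$ and $\|\nabla n\|_2$ are comparable, and $\int_0^T\|\nabla n\|_2^2\,dt\le C$ by \eqref{eq:casimir}. Gr\"onwall's inequality gives the $H^1$ bound.

\medskip\noindent\textbf{Step 3: Differences.}
Let $n,n'$ be two members of the sequence and put $f=\rho-\rho'$. By Lemma \ref{lem:lagr} and Step 2, the two fluxes in \eqref{eq:rho} differ by $U_\sigma\mathsf a_\sigma\nabla f$ plus a term of $L^2$ norm at most $Cd$, where $d=\|f\|_4+|\sigma-\sigma'|$. Therefore, by \eqref{eq:nash},
\[
\frac d{dt}\|f\|_2^2\le-\|\nabla f\|_2^2+Cd\,\|\nabla f\|_2\le C\|f\|_2^2+C\sup_{[0,T]}|w-w'|^2 .
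\]
Thus $\|f\|_2$ tends to zero uniformly on $[t_0,t_1]$ as the two indices tend to infinity. So does $d$, because $f$ is bounded.

Finally, $n=\rho\circ X_\sigma^{-1}$, and $X_\sigma^{-1}$ is uniformly within $Cd$ of $(X'_{\sigma'})^{-1}$. We use the pointwise inequality $|\rho'(x)-\rho'(z)|\le C|x-z|\big(\mathsf M|\nabla\rho'|(x)+\mathsf M|\nabla\rho'|(z)\big)$, where $\mathsf M$ is the maximal operator. As both maps preserve area, we get $\|n-n'\|_2\le\|f\|_2+Cd$.
\end{proof}

\subsection{The maximal solution of the original system}
\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $T<\|\nin\|_\infty^{-1}$. By Lemma \ref{lem:moser}(i), Proposition \ref{prop:cauchy} applies to every approximating sequence. Interlacing two sequences shows that the limit does not depend on the sequence. The sign, the mass and the bounds pass to the limit.

Suppose that $\tau_*<\infty$ and $\|n\|_2^2\le\lambda/2$ on $[0,\tau_*)$, where $\lambda\ge1+2\|\nin\|_\infty$. Put $T=\tau_*-(4C_1\lambda)^{-1}$ and take any smooth $w^k\to w$ in $C([0,\tau_*+1])$. For large $k$, Lemma \ref{lem:moser}(iii) gives $\|n^k\|_\infty\le C_1\lambda$ on $[0,T]$. Part (i) then gives $\|n^k\|_\infty\le2C_1\lambda$ up to time $T+(2C_1\lambda)^{-1}>\tau_*$. By Proposition \ref{prop:cauchy}, this contradicts the definition of $\tau_*$. The same use of (i) shows that existence on $[0,T]$ implies $\tau_*>T$.

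If the solution driven by $w$ exists on $[0,T]$, then all smooth paths in some neighbourhood of $w$ have uniformly bounded classical solutions on $[0,T]$. Otherwise some sequence would violate Definition \ref{def:sol}. Hence $\{w:\tau_*>T\}$ is open in $C([0,T])$, and by a diagonal argument $w\mapsto n$ is continuous on this set. In particular, $\tau_*$ is a stopping time and $n$ is adapted.

It remains to prove \eqref{eq:strat}. The first two derivatives of $\sigma\mapsto\langle\Phi_\sigma n,\varphi\rangle$ at $0$ are
\[
F_1(n)=\langle n,u\cdot\nabla\varphi\rangle,\qquad F_2(n)=\langle n,\nabla^2\varphi(u,u)+\dot u\cdot\nabla\varphi\rangle ,
\]
with $\dot u$ as in \eqref{eq:material}. On bounded subsets of $L^\infty$ these functionals are continuous for the $L^2$ norm, and the third derivative is bounded, by \eqref{eq:kernel}. For an approximating solution and $s<t$, \eqref{eq:conj} gives
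\[
n(t)-\Phi_{w_t-w_s}n(s)=\int_s^t\nabla\cdot\xi_{w_t-w_r}(r)\,dr .
\]
By \eqref{eq:xi} and the $H^1$ bound, $\|\xi_\sigma\|_2\le C$ and $|\langle\xi_\sigma-\xi_0,\nabla\varphi\rangle|\le C|\sigma|$ for bounded $\sigma$. Let $\omega$ be the oscillation of $w$ on $[s,t]$. Taylor's formula gives
\begin{align*}
\langle n(t)-n(s),\varphi\rangle={}&\int_s^t\langle n,\Delta\varphi+\nabla c\cdot\nabla\varphi\rangle\,dr+F_1(n(s))(w_t-w_s)\\
&+\tfrac12F_2(n(s))(w_t-w_s)^2+O\big(\omega^3+(t-s)\omega\big),\\
F_1(n(t))-F_1(n(s))={}&F_2(n(s))(w_t-w_s)+O\big(\omega^2+(t-s)\big).
\end{align*}
The errors are uniform along the approximating sequence, so both expansions hold for the pathwise solution. For the path \eqref{eq:path}, sum the first one over partitions whose mesh tends to zero. The errors vanish in the limit, and the stochastic terms converge in probability to $\int F_1(n)\,dw+\frac A2\int F_2(n)\,ds$. By the second expansion, this is $\int F_1(n)\circ dw$.
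\end{proof}

\section{Global-in-time existence}\label{sec:global}
We return to $\Omega_L$. Until Section \ref{sec:prob}, paths are smooth and solutions are classical. For a density level $\eps>0$, define
\begin{equation}\label{eq:theta}
\theta=\log\Big(1+\frac n\eps\Big),\qquad D=\|\nabla\theta\|_2^2,\qquad N=\log\frac Y\eps,\qquad \mathcal M_\eps=\eps\int_{\Omega_L}\theta .
\end{equation}
The quantity $\mathcal M_\eps$ measures the mass carried by densities below about $\eps$. It is increasing in $\eps$, and it lies between $0$ and the total mass.

Given a Schwartz function $k$ on $\R^2$, we also define
\begin{equation}\label{eq:JQ}
\begin{split}
J(n)&=\int_{\Omega_L}\int_{\R^2}k(x-z)\,n(x)\theta(z)\,dz\,dx,\\
Q(n)&=\int_{\Omega_L}\int_{\R^2}\nabla k(x-z)\cdot\big(u(x)-u(z)\big)\,n(x)\theta(z)\,dz\,dx .
\end{split}
\end{equation}
The flow $\Phi$ transports both $n$ and $\theta$, so
\begin{equation}\label{eq:JQrel}
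\frac d{d\sigma}J(\Phi_\sigma n)=Q(\Phi_\sigma n).
\end{equation}
We first show that $Q$ has a small time average when the path is rough. We then choose $k$ so that $Q$ is the only obstruction to a monotonicity formula.

\subsection{Blockwise averaging along the driving path}\label{sec:avg}
For a compact interval $I$, let $\osc(w;I)=\max_Iw-\min_Iw$ and
\[
\bias(w;I)=\sup\Big\{\Big|\frac1{|I|}\int_IF'(w_t)\,dt\Big|:\ F\in C^2(\R),\ \|F\|_\infty\le1,\ \|F''\|_\infty\le1\Big\}.
\]
The admissible functions satisfy $\|F'\|_\infty\le2$. Neither quantity changes when a constant is added to $w$, and
\begin{equation}\label{eq:biaslip}
|\bias(w+v;I)-\bias(w;I)|\le\osc(v;I),\qquad|\osc(w+v;I)-\osc(w;I)|\le\osc(v;I).
\end{equation}
If the normalized occupation measure of $w$ on $I$ has a density $f\in L^1(\R)$, then
\begin{equation}\label{eq:biaszero}
\lim_{a\to\infty}\bias(aw;I)=0 .
\end{equation}
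Indeed, $|\int F'(ax)f(x)\,dx|\le2\|f-\tilde f\|_{L^1}+a^{-1}\|\tilde f'\|_{L^1}$ for every $\tilde f\in C_c^1(\R)$.

\begin{definition}
Divide an interval into $m$ subintervals of equal length. A path $w$ is \emph{$(\eta,R,m)$-rough} on the interval if all but at most $\eta m$ of the subintervals $I$ satisfy
\begin{equation}\label{eq:good}
\bias(w;I)<\eta\qquad\text{and}\qquad\osc(w;I)<R .
\end{equation}
\end{definition}
By \eqref{eq:biaslip}, this is an open condition in the uniform norm.

\begin{lemma}\label{lem:avg}
Fix $M,K,T,\eps>0$ and $k$. There is a constant $C$, and for each $R$ a constant $C_R$, with the following property. Suppose that $w$ is $(\eta,R,m)$-rough on each block $[(i-1)h,ih]$, $1\le i\le j$, where $jh\le T$. Let $t\le jh$, and let $n$ be a classical solution on $\Omega_L\times[0,t]$ with mass at most $M$ and $\|n\|_\infty\le K$. Then
\[
\Big|\int_0^tQ(n(s))\,ds\Big|\le C\eta+\frac{C_R}m,\qquad\int_0^t|Y'(s)|\,ds\le C .
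\]
\end{lemma}
\begin{proof}
Let $\mathcal I=\int n^{-1/2}|\nabla n|^2$. Identity \eqref{eq:casimir} with $\phi(n)=n^{3/2}$ gives $\int_0^t\mathcal I\,ds\le C$. By H\"older's inequality and \eqref{eq:lip},
\begin{equation}\label{eq:fisher}
\|\nabla n\|_2+\|\nabla n\|_{4/3}\le C\mathcal I^{1/2},\qquad \|n\nabla c\|_2+\|n\nabla c\|_{4/3}\le C .
\end{equation}
The bound on $Y'=-2\|\nabla n\|_2^2+\int n^2(n-\bar n)$ follows.

Next we estimate the derivative of $Q$ at a smooth density with $\|n\|_1\le M$ and $0\le n\le K$. Write $Q=\langle n,\mathcal T\theta\rangle$, where $\mathcal T$ has kernel $\nabla k(x-z)\cdot(u(x)-u(z))$. By \eqref{eq:lip}, this kernel and its first derivatives are at most $C(1+|x-z|)^{-3}$. Thus $\mathcal T$ and $\mathcal T^*$ are bounded on $L^\infty$ and from $L^2$ to $H^1$. The variation $\delta n=\nabla\cdot\xi$ produces $\delta u=G*(\nabla\cdot\xi)$, with $\|\delta u\|_4\le C\|\xi\|_{4/3}$, and
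\[
\delta Q=-\Big\langle\xi,\nabla\Big(\mathcal T\theta+\frac{\mathcal T^*n}{n+\eps}\Big)\Big\rangle
+\iint\nabla k(x-z)\cdot\big(\delta u(x)-\delta u(z)\big)n(x)\theta(z)\,dz\,dx .
\]
Since $\theta\le n/\eps$, both $n$ and $\theta$ are bounded in every $L^p$. Hence
\begin{equation}\label{eq:dQ}
|\delta Q|\le C(1+\|\nabla n\|_2)\big(\|\xi\|_2+\|\xi\|_{4/3}\big).
\end{equation}

Let $I=[s_0,s_0+h/m]\subset[0,t]$ be a subinterval that satisfies \eqref{eq:good}. For $s\in I$, differentiate $r\mapsto Q(\Phi_{w_s-w_r}n(r))$ on $[s_0,s]$. Lemma \ref{lem:conj}, \eqref{eq:fisher} and \eqref{eq:dQ} give
\[
\big|Q(n(s))-Q(\Phi_{w_s-w_{s_0}}n(s_0))\big|\le C_R\int_I(1+\mathcal I)\,dr .
\]
Let $F(\sigma)=J(\Phi_\sigma n(s_0))$. Then $|F|\le C$, and $F'(\sigma)=Q(\Phi_\sigma n(s_0))$ by \eqref{eq:JQrel}. The second derivative $F''$ is given by the double integral in \eqref{eq:JQ} with kernel
\[
\nabla^2k(x-z)\big(u(x)-u(z),u(x)-u(z)\big)+\nabla k(x-z)\cdot\big(\dot u(x)-\dot u(z)\big).
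\]
Hence $|F''|\le C$ by \eqref{eq:lip} and \eqref{eq:material}. The definition of the bias now yields
\[
\Big|\int_IQ(n(s))\,ds\Big|\le C\eta|I|+C_R\frac hm\int_I(1+\mathcal I)\,dr .
\]
We sum over these subintervals. The rest of $[0,t]$ has measure at most $\eta T+T/m$, and $|Q|\le C$ there.
\end{proof}

\subsection{Scale decomposition and estimates for the nonlinear part}\label{sec:mor}
From now on $M\ge1$ is fixed, and all densities have mass at most $M$. Let $c_0=1/(2C_0)$, with $C_0$ from \eqref{eq:localGN}. For a large absolute constant $C_2$, put
\[
\gamma=\frac1{C_2M^2},\qquad r=(\gamma Y)^{-1/2}.
\]
Set $\chi=1$ if some ball of radius $r$ carries mass at least $c_0$, and $\chi=0$ otherwise. Thus $\chi$ records the presence of a dense cluster. Without one, $Y$ decreases.

\begin{lemma}\label{lem:dich}
There are absolute constants $C_2\ge2$ and $C_3$ such that, whenever $r\le L$,
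\[
Y'\le(-\gamma+C_3\chi)Y^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:casimir}, $Y'\le-2\|\nabla n\|_2^2+\|n\|_3^3$. Since $M^2/L^2\le Y/C_2$, Nash's inequality gives $\|\nabla n\|_2^2\ge\gamma Y^2=Y/r^2$ if $C_2$ is large. If $\chi=0$, then \eqref{eq:localGN} gives $\|n\|_3^3\le\|\nabla n\|_2^2$, and so $Y'\le-\gamma Y^2$. In any case, $\|n\|_3^3\le\|n\|_2\|n\|_4^2\le2\|\nabla n\|_2^2+CY^2$ by \eqref{eq:nash}.
\end{proof}

We now choose the kernel $k$. For $0<\kappa\le1$, let $\Gamma_s$ be the heat kernel on $\R^2$ of the operator $\kappa\partial_1^2+\kappa^{-1}\partial_2^2$. For $0<s_*<1/\eps$, put
\begin{equation}\label{eq:k}
k=\frac1\kappa\int_{s_*}^{1/\eps}\partial_2\Gamma_s\,ds,\qquad
\Gamma_s(z)=\frac1{4\pi s}\exp\Big(-\frac{z_1^2}{4\kappa s}-\frac{\kappa z_2^2}{4s}\Big).
\end{equation}
A cluster surrounded by a cloud with a power-law profile has $D$ of order $N$. The next proposition is the key estimate. It says that, up to a multiple of $Q$, the presence of a cluster forces $D$ to be much larger than $N$.

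\begin{proposition}[Interaction inequality]\label{prop:mor}
There is $C_4=C_4(M)$ with the following property. For every $B\ge1$ there are $\kappa\in(0,1]$ and $N_0\ge1$, depending only on $M$ and $B$, such that if $n\ge0$ is smooth and
\begin{equation}\label{eq:regime}
\kappa\eps L^2\ge1,\qquad e^{N_0}\eps\le Y\le1/s_*,
\end{equation}
then $r\le L$ and
\begin{equation}\label{eq:mor}
N\chi\le\frac2B(D+N)-C_4B\,\frac{Q(n)}N .
\end{equation}
\end{proposition}
\begin{proof}
In this proof $C$ depends only on $M$, and $C_\kappa$ only on $M$ and $\kappa$. Put $S=1/\eps$ and $\theta_s=\Gamma_s*\theta\ge0$. Note that $\log(SY)=N$. Since $YL^2\ge e^{N_0}$, we have $r\le L$ if $N_0$ is large.

For $s\le S$ we have $s/\kappa\le L^2$. The periodization of $\Gamma_s$ is then at most $C/s$, with $C$ independent of $\kappa$. Hence
\begin{equation}\label{eq:Gamma}
\|\Gamma_s*f\|_\infty\le C\min\big\{s^{-1}\|f\|_1,\ s^{-1/2}\|f\|_2\big\},\qquad
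\Gamma_s+s|\nabla^2\Gamma_s|\le C_\kappa\,p_{2s/\kappa},
\end{equation}
where the last bound is read off from \eqref{eq:k}.

\medskip\noindent\textbf{Step 1: The main term of $Q$.}
We have
\[
Q=\frac1\kappa\int_{s_*}^S\int_{\Omega_L}n\,q_s\,dx\,ds,\qquad
q_s(x)=\int_{\R^2}\nabla\partial_2\Gamma_s(x-z)\cdot\big(u(x)-u(z)\big)\theta(z)\,dz .
\]
For a fixed vector $v\in\R^2$, the field $v-u(z)$ is divergence free. We may therefore subtract a constant from $\theta$ in the next integral. The Cauchy--Schwarz inequality, \eqref{eq:Gamma} and \eqref{eq:gauss} give
\begin{equation}\label{eq:comm}
\Big|\int_{\R^2}\nabla\partial_2\Gamma_s(x-z)\cdot(v-u(z))\theta(z)\,dz\Big|
\le\frac{C_\kappa\sqrt D}s\Big(\int_{\R^2}p_{2s/\kappa}(x-z)|v-u(z)|^2dz\Big)^{1/2}.
\end{equation}

For $s\le1/Y$, take $v=u(x)$. By \eqref{eq:lip}, $\|\nabla u\|_4\le C\|n\|_{4/3}\le CY^{1/4}$. Morrey's inequality gives $|u(x)-u(z)|\le CY^{1/4}|x-z|^{1/2}$, and so
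\begin{equation}\label{eq:small}
|q_s|\le C_\kappa s^{-1}(sY)^{1/4}\sqrt D .
\end{equation}

For $1/Y\le s\le S$, we separate the velocity generated within distance $\sqrt s$. Let
\[
\Lambda_s(x)=\frac1{4\pi}\int_{\Omega_L}\log_+\frac{\sqrt s}{|x-z|}\,n(z)\,dz,\qquad v_s=u-\Lambda_se_2 .
\]
By \eqref{eq:kernel}, the kernel of $n\mapsto v_s$ is a bounded function plus $\frac1{4\pi}\log\big(L/\max\{|z|,\sqrt s\}\big)e_2$. The latter has Lipschitz constant at most $s^{-1/2}$. Therefore
\[
|v_s(x)-v_s(z)|\le C\big(1+|x-z|/\sqrt s\big).
\]
Also $\|\Lambda_s\|_2^2\le Cs$ by Young's inequality, so $p_{2s/\kappa}*\Lambda_s^2\le C$ by \eqref{eq:gauss}. We take $v=v_s(x)$ in \eqref{eq:comm}. Then $v-u(z)=v_s(x)-v_s(z)-\Lambda_s(z)e_2$, and we obtain
\begin{equation}\label{eq:large}
\big|q_s-\Lambda_s\,\partial_2^2\theta_s\big|\le C_\kappa s^{-1}\sqrt D .
\end{equation}
Integrating \eqref{eq:small} and \eqref{eq:large}, and using $\kappa^{-1}\partial_2^2\theta_s=\partial_s\theta_s-\kappa\partial_1^2\theta_s$, we find
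\begin{equation}\label{eq:step1}
Q\le\int_{\Omega_L}n\int_{1/Y}^S\Lambda_s\big(\partial_s\theta_s-\kappa\partial_1^2\theta_s\big)\,ds\,dx+C_\kappa N\sqrt D .
\end{equation}

\medskip\noindent\textbf{Step 2: The main term has a sign.}
Let $\mu_s(x)$ be the mass of the ball $B(x,\sqrt s)$. Then $\partial_s\Lambda_s=\mu_s/(8\pi s)$. By the Cauchy--Schwarz inequality, $\Lambda_{1/Y}\le C$. It follows that $0\le\Lambda_s\le CN$ for $1/Y\le s\le S$.

By Plancherel's theorem, $\int_0^\infty\kappa\|\partial_1^2\theta_{s/2}\|_2^2\,ds\le D$. Together with \eqref{eq:Gamma}, this gives
\begin{equation}\label{eq:horizontal}
\int_{1/Y}^S\kappa\|\partial_1^2\theta_s\|_\infty\,ds\le C\kappa\int_{1/Y}^Ss^{-1/2}\|\partial_1^2\theta_{s/2}\|_2\,ds\le C\sqrt{\kappa ND}.
\end{equation}
We integrate the term $\Lambda_s\partial_s\theta_s$ in \eqref{eq:step1} by parts. The boundary term at $s=1/Y$ is nonpositive. The one at $s=S$ is at most $CN$, because $\theta_S\le C\eps\|\theta\|_1\le C$. We conclude that the nonnegative quantity
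\[
\mathcal L=\int_{\Omega_L}n\int_{1/Y}^S\mu_s\theta_s\,\frac{ds}{8\pi s}\,dx
\]
satisfies
\begin{equation}\label{eq:upper}
\mathcal L\le-Q+CN+C\sqrt\kappa\,N^{3/2}\sqrt D+C_\kappa N\sqrt D .
\end{equation}

\medskip\noindent\textbf{Step 3: A cluster makes $\mathcal L$ large.}
We claim that there is $C_4=C_4(M)$ such that, if $N_0$ is large in terms of $M$, $B$ and $\kappa$, then
\begin{equation}\label{eq:lower}
\chi=1\ \text{ and }\ D\le BN\qquad\Longrightarrow\qquad\mathcal L\ge\frac{N^2}{C_4B}.
\end{equation}
Let $\mathcal B$ be a ball of radius $r$ with mass at least $c_0$, and let $x\in\mathcal B$. The subset of $\mathcal B$ on which $n\ge c_0/(2\pi r^2)$ has mass at least $c_0/2$. By the Cauchy--Schwarz inequality, its area is at least $c_0^2/(4Y)\ge r^2/C$. On this subset $\theta\ge N-C$. Its periodic extension has measure at least $1/C$ for the weight $p_{r^2}(x-\cdot)$. Hence \eqref{eq:gauss} gives
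\[
p_{r^2}*\theta(x)\ge N-C-C\sqrt D .
\]
For $r^2\le a\le2L^2$, the argument used for \eqref{eq:horizontal} gives
\[
\|p_a*\theta-p_{r^2}*\theta\|_\infty\le C\int_{r^2}^as^{-1/2}\|\Delta p_{s/2}*\theta\|_2\,ds\le C\big(D\log(a/r^2)\big)^{1/2}.
\]
Finally, $|\theta_s-p_{2s/\kappa}*\theta|\le C_\kappa\sqrt D$ by \eqref{eq:Gamma} and \eqref{eq:gauss}. For $r^2\le s\le S$, these three bounds yield
\[
\theta_s(x)\ge N-C-C_\kappa\sqrt{BN}-C\big(BN\log(s/r^2)\big)^{1/2}.
\]
Choose $C'=C'(M)\ge2$ large, and then $N_0$ large. The interval $[4r^2,r^2e^{N/(C'B)}]$ is then contained in $[1/Y,S]$. For $s$ in this interval, $\theta_s(x)\ge N/2$ and $\mu_s(x)\ge c_0$. Integrating over these $s$ and over $x\in\mathcal B$ proves \eqref{eq:lower}.

\medskip\noindent\textbf{Step 4: Conclusion.}
Since $\mathcal L\ge0$, \eqref{eq:lower} implies that $N\chi\le D/B+C_4B\mathcal L/N$ in all cases. By \eqref{eq:upper},
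\[
N\chi\le\frac DB-C_4B\frac QN+CB+B\big(C\sqrt\kappa+C_\kappa N^{-1/2}\big)\sqrt{ND}.
\]
We choose first $\kappa$ small and then $N_0$ large. The last two terms are then at most $(D+N)/B$ in total, which gives \eqref{eq:mor}.
\end{proof}

We can now derive the almost monotone quantity. Let $\psi(x)=x(1-\log x)$. This function increases from $0$ to $1$ on $(0,1]$.

\begin{proposition}\label{prop:mono}
There are positive constants $\kappa,N_0,b,C_5$, depending only on $M$, such that every classical solution satisfies
\begin{equation}\label{eq:mono}
\frac d{dt}\Big[b\,\mathcal M_\eps+\psi\Big(\frac\eps Y\Big)\Big]\ge\frac{\gamma\eps}2+C_5\,\eps\,\frac{Q(n)}N
\end{equation}
at all times at which \eqref{eq:regime} holds.
\end{proposition}
\begin{proof}
Choose $B\ge1$ such that $b=2C_3/B$ satisfies $b(M+2)\le\gamma/2$. Take $\kappa$ and $N_0$ from Proposition \ref{prop:mor}, and put $C_5=C_3C_4B$. Since $\psi'(\eps/Y)=N$, Lemma \ref{lem:dich} and \eqref{eq:mor} give
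\[
\frac d{dt}\psi\Big(\frac\eps Y\Big)=-\eps N\frac{Y'}{Y^2}\ge\eps\Big(\gamma N-b(D+N)+C_5\frac QN\Big).
\]
Next apply \eqref{eq:casimir} to $\phi(n)=\theta$, for which $-\theta\le n\phi'-\phi\le0$. Since $\theta\le N+n/Y$, we get
\[
\frac d{dt}\mathcal M_\eps\ge\eps\Big(D-\int n\theta\Big)\ge\eps(D-MN-1).
\]
Multiply this by $b$ and add it to the previous inequality. The terms containing $D$ cancel, and \eqref{eq:mono} follows because $N\ge1$.
\end{proof}

\subsection{Bootstrap argument and decay of the maximal density}\label{sec:boot}
The next lemma is the deterministic core of the proof. On a run of rough blocks, the maximal density can grow only by a fixed factor, and after a fixed number of them it is halved.

\begin{lemma}\label{lem:step}
There are constants $\Theta,L_0\ge1$ and $h,\eta\in(0,1]$, an integer $P$, a power of two $K\ge2$, and for each $R$ an integer $m_0(R)$, all depending only on $M$, such that the following holds. Let $L\ge L_0$, $m\ge m_0(R)$ and $0\le j\le P$. Let the smooth path $w$ be $(\eta,R,m)$-rough on each block $[(i-1)h,ih]$, $1\le i\le j$. Then every classical solution on $\Omega_L$ with mass at most $M$ and $\|n(0)\|_\infty\le\Theta$ exists up to time $(j+1)h$, and
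\begin{equation}\label{eq:stepbound}
\sup_{0\le t\le(j+1)h}\|n(t)\|_\infty\le K\Theta .
\end{equation}
If $j=P$, then in addition $\|n(Ph)\|_\infty\le\Theta/2$.
\end{lemma}
\begin{proof}
\textbf{Step 1: Choice of constants.}
With the constants of Proposition \ref{prop:mono}, put
\[
x_0=e^{-N_0},\qquad\delta=\frac{\psi(x_0)-\psi(x_0/2)}2\in(0,1),\qquad T_0=\frac{2(bM+3)}{\gamma x_0},\qquad L_0=(\kappa x_0)^{-1/2}.
\]
Fix an integer $i_*>bM/\delta$, and let $K_1=2^{i_*}$ and $\Theta=2C_1K_1$. Choose powers of two $\lambda_*\ge2M\Theta$ and $K\ge2$ with $K\Theta\ge2C_1K_1\lambda_*$. Finally, let $h=1/(K\Theta)$ and $s_*=1/(MK\Theta)$, and choose $P$ with $Ph\ge T_0+1$.

Let $t_*$ be the largest time in $[0,jh]$ such that the solution exists and $\|n\|_\infty\le K\Theta$ on $[0,t_*]$. Then $Y\le1/s_*$ on this interval. For each power of two $\lambda\in[1,1/s_*]$, let $\eps=x_0\lambda$, and define $Q$ by \eqref{eq:JQ} and \eqref{eq:k}.

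Suppose that $Y\ge\lambda$ on an interval $[t',t'']\subset[0,t_*]$. Then \eqref{eq:regime} holds there. The weight $1/N$ is at most $1$, and its total variation is at most $\int_0^{t_*}|Y'|\,dt\le C$. Integration by parts and Lemma \ref{lem:avg} give
\[
C_5\,\eps\,\Big|\int_{t'}^{t''}\frac{Q(n)}N\,dt\Big|\le C\eta+\frac{C_R}m .
\]
Only finitely many $\lambda$ occur. We can therefore choose $\eta$, and then $m_0(R)$, so that the right side is at most $\delta$ for all of them. Integrating \eqref{eq:mono}, we obtain
\begin{equation}\label{eq:integrated}
\Big[b\,\mathcal M_{x_0\lambda}+\psi\Big(\frac{x_0\lambda}Y\Big)\Big]_{t'}^{t''}\ge\frac{\gamma x_0\lambda}2(t''-t')-\delta
\qquad\text{whenever }Y\ge\lambda\text{ on }[t',t''] .
\end{equation}

\medskip\noindent\textbf{Step 2: Each doubling costs mass.}
Let $\lambda\ge1$ be a power of two. We claim that
\begin{equation}\label{eq:noclimb}
Y(t')\le\lambda\quad\Longrightarrow\quad Y<K_1\lambda\ \text{ on }[t',t_*].
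\end{equation}
Otherwise, let $t''$ be the first time after $t'$ with $Y=K_1\lambda$. For $0\le i\le i_*$, let $t_i$ be the last time in $[t',t'']$ with $Y=2^i\lambda$, and put $\eps_i=2^ix_0\lambda$. The times $t_i$ increase, and $Y\ge2^i\lambda$ on $[t_i,t_{i+1}]$. Over this interval $\psi(\eps_i/Y)$ decreases by exactly $2\delta$. By \eqref{eq:integrated} and the monotonicity of $\mathcal M_\eps$ in $\eps$,
\[
b\,\mathcal M_{\eps_{i+1}}(t_{i+1})\ge b\,\mathcal M_{\eps_i}(t_{i+1})\ge b\,\mathcal M_{\eps_i}(t_i)+\delta .
\]
Summing over $i$ gives $bM\ge i_*\delta$, a contradiction.

\medskip\noindent\textbf{Step 3: Closing the bootstrap.}
We have $Y(0)\le M\Theta\le\lambda_*$, so $Y\le K_1\lambda_*$ on $[0,t_*]$ by \eqref{eq:noclimb}. Lemma \ref{lem:moser}(iii) gives $\|n\|_\infty\le C_1K_1\lambda_*\le K\Theta/2$ on $[0,t_*]$. Hence $t_*=jh$. Lemma \ref{lem:moser}(i) covers one more block, and \eqref{eq:stepbound} follows.

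Now let $j=P$. The bracket in \eqref{eq:integrated} takes values in $[0,bM+1]$. With $\lambda=1$, the choice of $T_0$ shows that $Y\ge1$ cannot hold throughout $[0,T_0]$. By \eqref{eq:noclimb}, $Y\le K_1$ on $[T_0,Ph]$. Lemma \ref{lem:moser}(ii) gives $\|n(Ph)\|_\infty\le C_1K_1=\Theta/2$.
\end{proof}

\subsection{Almost sure global existence}\label{sec:prob}
We first check that a large multiple of $W^H$ is rough with high probability. Here $W^{1/2}=W$.

\begin{lemma}\label{lem:rough}
Let $0<H\le\frac12$ and $\eta,h>0$. There are $R,a_0,c_*>0$ such that, if $\mathcal A\ge a_0h^{-H}$ and $m=\lfloor h(\mathcal A/a_0)^{1/H}\rfloor$, then
\[
\mathbb P\big(\mathcal AW^H\text{ is not $(\eta,R,m)$-rough on }[0,h]\big)\le e^{-c_*m}.
\]
\end{lemma}
\begin{proof}
The occupation measure of $W^H$ on $[0,1]$ almost surely has a density, because
\[
\mathbb E\int_\R\Big|\int_0^1e^{iyW^H_t}dt\Big|^2dy=C\int_0^1\!\!\int_0^1|t-s|^{-H}ds\,dt<\infty .
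\]
By \eqref{eq:biaszero} and dominated convergence, there is $a_0$ such that $\mathbb E\bias(aW^H;[0,1])\le\eta^2/4$ for all $a\ge a_0$. Choose $R$ such that $\mathbb E\osc(2a_0W^H;[0,1])\le\eta R/4$.

By self-similarity, it suffices to consider $aW^H$ on $[0,m]$, where $a=\mathcal A(h/m)^H\in[a_0,2a_0]$. The subintervals are then $I_i=[i-1,i]$. Define
\[
\mathcal F(w)=\frac1m\sum_{i=1}^m\Big(\frac{\bias(w;I_i)}\eta+\frac{\osc(w;I_i)}R\Big).
\]
A path that is not rough has $\mathcal F>\eta$. Since the increments are stationary, $\mathbb E\mathcal F(aW^H)\le\eta/2$.

Every $v$ in the Cameron--Martin space of $W^H$ satisfies
\begin{equation}\label{eq:CM}
\sum_i\osc(v;I_i)^2\le C\|v\|_{\rm CM}^2 .
\end{equation}
For $H=\frac12$ this is the Cauchy--Schwarz inequality. For $H<\frac12$, the spectral representation of $W^H$ gives
\[
v(t)=c_H\int_\R(e^{ity}-1)|y|^{-H-1/2}f(y)\,dy,\qquad\|f\|_{L^2}=\|v\|_{\rm CM}.
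\]
By Plancherel's theorem, $\iint_{\R^2}|v(t)-v(s)|^2|t-s|^{-2-2H}\,ds\,dt=C\|f\|_{L^2}^2$. By the Sobolev embedding of order $H+\frac12$, the part of this integral over $I_i\times I_i$ controls $\osc(v;I_i)^2$. This proves \eqref{eq:CM}.

By \eqref{eq:biaslip} and \eqref{eq:CM}, the map $w\mapsto\mathcal F(aw)$ has Lipschitz constant at most $Cm^{-1/2}$ in Cameron--Martin directions. The Gaussian concentration inequality \cite[Section 4.5]{Bogachev} states that a functional with such a Lipschitz constant $\Lambda$ exceeds its mean by $x$ with probability at most $e^{-x^2/(2\Lambda^2)}$. We apply it with $x=\eta/2$.
\end{proof}

Fix $M$, and take the constants of Lemma \ref{lem:step}. Let $R,a_0,c_*$ be given by Lemma \ref{lem:rough} for the parameters $\eta/2$ and $h$. Put $\ell_{\min}=\max\{L_0^2,4g^2/\eta^2\}$.

For $\ell\ge\ell_{\min}$, the rescaling \eqref{eq:scaling} turns $\sqrt A\,W^H$ into a copy of $\mathcal AW^H$ with $\mathcal A=\sqrt A\,\ell^{1/2-H}$. Let $m$ be the corresponding integer from Lemma \ref{lem:rough}. We call a block $[t_0,t_0+h/\ell]$ \emph{good} if the rescaled noise is $(\eta/2,R,m)$-rough on $[0,h]$. The rescaled drift oscillates by at most $|g|/\sqrt\ell\le\eta/2$ on $[0,h]$. On a good block, the full path $w^\ell$ is therefore $(\eta,R+1,m)$-rough, and so is every path uniformly close to it.

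Suppose that $m\ge m_0(R+1)$ and $\|n(t_0)\|_\infty\le\Theta\ell$. Consider the $P$ consecutive blocks of length $h/\ell$ that start at $t_0$. For classical solutions of mass at most $M$, driven by smooth paths close enough to $w$, Lemma \ref{lem:step} gives two rules.
\begin{itemize}
\item[(a)] If all $P$ blocks are good, then $\|n\|_\infty\le K\Theta\ell$ on their union, and $\|n\|_\infty\le\Theta\ell/2$ at its end.
\item[(b)] Otherwise, $\|n\|_\infty\le K\Theta\ell$ up to the end of the first block that is not good.
\end{itemize}
Any finite number of such steps applies to all late members of an approximating sequence. By Proposition \ref{prop:cauchy}, the pathwise solution then exists on the interval covered, and it obeys the same bounds.

\begin{proof}[Proof of Theorem \ref{thm:brown}]
Here $m=\lfloor hA/a_0^2\rfloor$ does not depend on $\ell$. The probability $q$ of case (b) is also independent of $\ell$, and $q\le Pe^{-c_*m}$. We can thus choose $C_6$ and $A_0$, depending only on $M$, such that for $A\ge A_0$ and $\alpha=A/C_6$,
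\[
m\ge m_0(R+1),\qquad\alpha\ge4,\qquad qK^\alpha\le2^{-\alpha}.
\]

\medskip\noindent\textbf{Step 1: A dominating random walk.}
Fix a floor $\ell_*\ge\ell_{\min}$ and an integer $j\ge0$. Put $t_0=0$ and $\ell_0=2^j\ell_*$. Given $(t_i,\ell_i)$, examine the $P$ blocks of length $h/\ell_i$ that start at $t_i$.
In case (a), let $t_{i+1}$ be the end of the last block, and put $\ell_{i+1}=\max\{\ell_i/2,\ell_*\}$.
In case (b), let $t_{i+1}$ be the end of the first block that is not good, and put $\ell_{i+1}=K\ell_i$.
This construction uses only the path. By rules (a) and (b), every solution with mass at most $M$ and $\|\nin\|_\infty\le\Theta\ell_0$ satisfies
\begin{equation}\label{eq:envelope}
\|n(t)\|_\infty\le K\Theta\ell_i\qquad\text{for }t_i\le t\le t_{i+1},\quad i\ge0 .
\end{equation}

The $t_i$ are stopping times. By the strong Markov property and Brownian scaling, the cases occur independently, and (b) has probability $q$. Until it reaches the floor, $(\ell_i)$ therefore agrees with a multiplicative random walk $(\tilde\ell_i)$ with factors $\frac12$ and $K$. This walk satisfies
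\begin{equation}\label{eq:walk}
\mathbb E\big(\tilde\ell_{i+1}/\tilde\ell_i\big)^\alpha\le2^{-\alpha}+qK^\alpha\le2^{-\alpha/2}.
\end{equation}
In particular $\tilde\ell_i\to0$ almost surely, so $\ell_i=\ell_*$ for infinitely many $i$. Each such step lasts at least $h/\ell_*$. Hence $t_i\to\infty$, and all the solutions in \eqref{eq:envelope} are global. Intersecting these events over $j$ proves the first assertion.

\medskip\noindent\textbf{Step 2: The bound \eqref{eq:tail}.}
Let $t\le1$, and take $\ell_*=\lambda/t$ with $\lambda\ge\ell_{\min}$. By \eqref{eq:walk}, $\mathbb P(\tilde\ell_i\ge\tilde\ell_0)\le2^{-\alpha i/2}$. The number $V$ of visits of $(\tilde\ell_i)$ to a given level thus satisfies $\mathbb P(V>v)\le2\cdot2^{-\alpha v/2}$ for integers $v\ge0$. Consequently
\[
\|V\|_{L^\alpha(\mathbb P)}\le\sum_{v\ge0}\mathbb P(V>v)^{1/\alpha}\le C .
\]
A step at level $\ell$ lasts at most $Ph/\ell$. Summing over the levels $2^i\ell_*$, we see that the time needed to reach the floor has $L^\alpha(\mathbb P)$ norm at most $C/\ell_*$, uniformly in $j$. This time exceeds $t$ with probability at most $(C/\lambda)^\alpha$.

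At most $2\lambda/h+1$ excursions from the floor begin by time $2t$. Each reaches the level $\lambda\ell_*$ with probability at most $\lambda^{-\alpha}$, since $\tilde\ell_i^{\,\alpha}$ is a supermartingale. So there is an event $\mathcal E_j$ with
\[
\mathbb P(\mathcal E_j^c)\le(C/\lambda)^\alpha+(2\lambda/h+1)\lambda^{-\alpha}\le\lambda^{-\alpha/2}\qquad\text{for }\lambda\ge C(M,g),
\]
on which \eqref{eq:envelope} gives $\|n\|_\infty\le K\Theta\lambda^2/t$ on $[t,2t]$. On the event $\limsup_j\mathcal E_j$, whose probability is at least $1-\lambda^{-\alpha/2}$, this bound holds for all data of mass at most $M$. Taking $z=K\Theta\lambda^2$ proves \eqref{eq:tail} for $t\le1$.

For $t>1$, we start the construction at time $t-1$ and use the case $t=1$. This is allowed because, by Step 1, the approximating solutions are uniformly bounded at time $t-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frac}]
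It suffices to treat one integer $M$. At level $\ell=2^j$, the integer $m=m_j$ is comparable to $2^{\nu j}$, where $\nu=(1-2H)/(2H)>0$. Put $E_j=\lceil e^{c_*m_j/2}\rceil$ and $T=Ph$. By Lemma \ref{lem:rough} and the Borel--Cantelli lemma, there is an almost surely finite $j_0$ such that, for every $j\ge j_0$, all the blocks
\[
[\,ih2^{-j},(i+1)h2^{-j}\,],\qquad0\le i<PE_j,
\]
are good. We enlarge $j_0$ so that also $2^j\ge\ell_{\min}$, $m_j\ge m_0(R+1)$ and $E_j\ge2$ for $j\ge j_0$.

Let $j\ge j_0$, and choose $j'>j$ with $\|\nin\|_\infty\le\Theta2^{j'}$. Apply rule (a) at level $2^{j'}$ on $[0,T2^{-j'}]$. Then apply it at level $2^i$ on $[T2^{-i},T2^{1-i}]$, for $i=j',j'-1,\dots,j+1$. This gives $\|n(T2^{-j})\|_\infty\le\Theta2^j$. Repeating rule (a) at level $2^j$, we obtain
\[
\|n(t)\|_\infty\le K\Theta2^j\qquad\text{for }T2^{-j}\le t\le T2^{-j}E_j .
\]
The right endpoint tends to infinity with $j$, so $\tau_*=\infty$. A given $t>0$ lies in this range whenever $j\ge j_0$, $2^j\ge T/t$ and $2^j\ge C(\log(2+t))^{1/\nu}$, where $C=C(M,A,H)$. The smallest such $j$ gives \eqref{eq:fracbound}.
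\end{proof}

\appendix
\section{Deterministic vibrations}\label{app}
Lemma \ref{lem:step} also applies to periodic shaking. A single frequency acts on a limited range of scales, so the frequency below depends on a bound for the datum. The amplitude can be arbitrarily small.

\begin{proposition}
Let $g\in\R$, $a>0$ and $M,K_0\ge1$. There is $\omega_0$ such that the following holds for $w_t=gt+a\sin(\omega t)$ with $\omega\ge\omega_0$. Every classical solution of \eqref{eq:smooth} with mass at most $M$ and $\|\nin\|_\infty\le K_0$ is global and uniformly bounded.
\end{proposition}
\begin{proof}
The occupation measure of the sine function has a density. By \eqref{eq:biaszero}, we can fix $\ell\ge\max\{\ell_{\min},K_0\}$ such that $\bias(a\sqrt\ell\sin;[0,2\pi])<\eta/4$. Put $R=2a\sqrt\ell+1$ and $m=m_0(R)$.

After the rescaling \eqref{eq:scaling}, the oscillating part of the path has amplitude $a\sqrt\ell$ and period $2\pi\ell/\omega$. On any interval of length $h/m$, its bias is at most $\eta/4+4\pi\ell m/(h\omega)$. This is less than $\eta/2$ when $\omega$ is large. By \eqref{eq:biaslip}, $w^\ell$ is then $(\eta,R,m)$-rough on every block of length $h$. Iterating Lemma \ref{lem:step} gives $\|n(t)\|_\infty\le K\Theta\ell$ for all $t\ge0$.
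\end{proof}

\end{document}
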